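\documentclass[12pt, reqno]{amsart}

\usepackage[margin=.9in, a4paper, foot=.3in]{geometry}
\usepackage{amssymb, mathtools, bbm, cite}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand {\id}{\mathrm{id}}
\newcommand {\bbC}{\mathbb C}
\newcommand {\bbF}{\mathbb F}
\newcommand {\bfM}{\mathbf M}
\newcommand {\bfR}{\mathbf R}
\newcommand {\calA}{\mathcal A}
\newcommand {\calM}{\mathcal M}
\newcommand {\calR}{\mathcal R}
\newcommand {\calT}{\mathcal T}
\newcommand {\calV}{\mathcal V}
\newcommand {\gothg}{\mathfrak g}
\newcommand {\gothh}{\mathfrak h}
\newcommand {\uqlg}{\mathrm U_q(\mathcal L(\mathfrak g))}
\newcommand {\oW}{\overline{W}}
\newcommand {\uk}{\underline{k}}
\DeclareMathOperator {\End}{End}
\DeclareMathOperator {\tr}{tr}

\title{Reduced qKZ equation: a short operator proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

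\begin{document}

\begin{abstract}
We give a short proof of the reduced quantum Knizhnik--Zamolodchikov equation
found by Kl\"umper, Nirov and Razumov for the density operator of a vertex
model based on an arbitrary quantum loop algebra. Both halves of the equation
are matrix elements of one operator identity. This identity follows from the
exchange relation for monodromy operators and a relation between three
transpositions. No deformation of the lattice is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the reduced quantum Knizhnik--Zamolodchikov (qKZ)
equation, a difference equation for the inhomogeneous density operator of an
integrable vertex model. Kl\"umper, Nirov and Razumov \cite{KluNirRaz20}
obtained it for the quantum loop algebra $\uqlg$ of any complex simple Lie
algebra $\gothg$, with arbitrary magnetic and disorder twists. Their equation
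is composed of two halves. The first replaces the module $V$ at the last site
by its dual $V^*$, and the second leads back to $V$. We prove both halves by a
single computation, in the same generality.

For $\mathfrak{sl}_2$ the equation goes back to \cite{JimMikMiwNak92, JimMiw96,
BooJimMiwSmiTak06}. Its discrete version, valid at finite Trotter number, is due
to Aufgebauer and Kl\"umper \cite{AufKlu12}. They add a site to the density
operator and show graphically, using crossing symmetry, unitarity and the
initial condition, that two partial traces of the resulting object agree.
Higher rank models are treated in \cite{BooHutNir18, RibKlu19, Rib20,
JueBoo23}, face models in \cite{FraWes21}, and thermal form factors in
\cite{GoeKozMin23}. Razumov \cite{Raz20} proved a complementary statement:
solutions of the ordinary qKZ equation generate solutions of the reduced one.
The derivation for general $\gothg$ in \cite{KluNirRaz20} is also graphical.
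The first half is obtained from a chain of eight lattice configurations, and a
separately proved inversion relation cancels the scalar factors collected on
the way. The second half requires another chain and another inversion relation.

Our starting point is that, when its spectral parameter equals an
inhomogeneity, a monodromy operator takes the form $G P H$, where $P$ is a
permutation operator and $G$, $H$ do not act on the auxiliary space. This
factorization is well known from the solution of the quantum inverse problem
\cite{KitMaiTer99, MaiTer00, GoeKor00}. We observe that it reduces the whole
derivation to the two substitutions displayed in (\ref{key}). No site is added,
no line or twist is moved through the lattice, and no normalization factor has
to be computed. Crossing is used only afterwards, to recognize the result as a
density operator. It is postponed in the same way in the graphical account
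\cite[Section 4.4]{Goe19}.

Our assumptions are those of \cite{KluNirRaz20}, and none of the results of
that paper is used. In particular, the equations at finite Trotter number are
exact identities, while the existence of the zero temperature density operator
is presupposed, here as well as there. We make this assumption explicit in
section \ref{ss:zt}.

Section \ref{s:qla} fixes the notation and derives the properties of the
$R$-operators from the standard properties of the universal $R$-matrix. Section
\ref{s:do} defines the density operator. The proof is in section \ref{s:rqe}.

\section{Quantum loop algebras and \texorpdfstring{$R$}{R}-operators} \label{s:qla}

\subsection{Quantum loop algebras}

Let $\gothg$ have rank $l$, Cartan subalgebra $\gothh$, simple roots
$\alpha_i$, coroots $h_i$ and highest root
$\theta = \sum_{i = 1}^l a_i \alpha_i$. Put $\alpha_0 = -\theta$ and $a_0 = 1$,
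and normalize the invariant form so that the numbers
$d_i = (\alpha_i | \alpha_i)/2$ are relatively prime positive integers. The
dual Coxeter number is $h^\vee = \sum_{i = 0}^l 2 a_i d_i / (\theta | \theta)$.

Let $q = \exp \hbar$ not be a root of unity. The Hopf algebra $\uqlg$ is
generated by $e_i$, $f_i$, $0 \le i \le l$, and the group-like elements $q^y$,
$y \in \gothh$. With $h_0 = -\theta^\vee$ one has
\begin{gather*}
q^y e_i \, q^{-y} = q^{\langle \alpha_i, y \rangle} e_i, \qquad
q^y f_i \, q^{-y} = q^{-\langle \alpha_i, y \rangle} f_i, \\
S(q^y) = q^{-y}, \qquad S(e_i) = - q^{-d_i h_i} e_i, \qquad
S(f_i) = - f_i \, q^{d_i h_i},
\end{gather*}
where $S$ is the antipode. Fix integers $s_0, \ldots, s_l$ with
$s = \sum_{i = 0}^l a_i s_i \ne 0$. For $\zeta \in \bbC^\times$ let
$\Gamma_\zeta$ be the automorphism which fixes $q^y$ and multiplies $e_i$ and
$f_i$ by $\zeta^{s_i}$ and $\zeta^{-s_i}$. It commutes with $S$.

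Define a number $\lambda$ and an element $x \in \gothh$ by
\begin{equation*}
\lambda = (\theta | \theta) h^\vee / s, \qquad
\langle \alpha_i, x \rangle = \lambda s_i - 2 d_i, \quad 1 \le i \le l.
\end{equation*}
The last equation also holds for $i = 0$, because $\sum_{i = 0}^l a_i \alpha_i$
and $\sum_{i = 0}^l a_i (\lambda s_i - 2 d_i)$ both vanish. Since
$S^2(e_i) = q^{-2 d_i} e_i$ and $S^2(f_i) = q^{2 d_i} f_i$, we obtain
\begin{equation}
S^2(a) = q^x \, \Gamma_{q^{-\lambda}}(a) \, q^{-x}, \qquad a \in \uqlg.
\label{ssq}
\end{equation}

\subsection{Dual representations}

Fix a representation $\varphi$ of $\uqlg$ on a finite dimensional space $V$,
and put
\begin{equation*}
\varphi^V_\zeta(a) = \varphi(\Gamma_\zeta(a)), \qquad
\varphi^{V^*}_\zeta(a) = \varphi^V_\zeta(S(a))^t.
\end{equation*}
From now on each of the letters $U$, $W$ stands for $V$ or $V^*$. The two
halves of the equation will differ only in the following data:
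\begin{equation*}
\begin{array}{c|ccc}
W & \oW & \sigma_W & F_W \\ \hline
V & V^* & q^\lambda & X_V = \varphi(q^x) \\
V^* & V & 1 & 1_{V^*}
\end{array}
\end{equation*}
In both cases $\oW$ is the vector space dual to $W$. The linear mapping
\begin{equation*}
\tau_W \colon \End(W) \to \End(\oW), \qquad
\tau_W(Y) = (F^{}_W \, Y F_W^{-1})^t,
\end{equation*}
reverses products and preserves traces, and we have
\begin{equation}
\varphi^{\oW}_{\sigma_W \eta} = \tau_W \circ \varphi^W_\eta \circ S^{-1}.
\label{dual}
\end{equation}
For $W = V^*$ this is the definition of $\varphi^{V^*}_\eta$. For $W = V$ it is
(\ref{ssq}) applied to $S^{-1}(a)$.

\subsection{\texorpdfstring{$R$-operators}{R-operators}} \label{ss:ro}

The universal $R$-matrix $\calR$ commutes with all $q^y \otimes q^y$ and
satisfies
\begin{gather}
\calR^{(12)} \calR^{(13)} \calR^{(23)} = \calR^{(23)} \calR^{(13)} \calR^{(12)},
\notag \\
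(S \otimes \id)(\calR) = \calR^{-1} = (\id \otimes S^{-1})(\calR). \label{sr}
\end{gather}
Superscripts in parentheses name the tensor factors on which an operator acts.
As usual, these relations are read in finite dimensional representations, as
identities of formal series in the ratios of the spectral parameters, see
\cite{Dri87, FreRes92} and \cite[Chapter 9]{EtiFreKir98}.

As in \cite{KluNirRaz20}, we assume that
$(\varphi^V_\zeta \otimes \varphi^V_\eta)(\calR) = \rho(\zeta | \eta) R(\zeta | \eta)$,
where $\rho$ is a scalar, and $R$ is a rational function of $\zeta / \eta$
obeying the unitarity relation and the initial condition
\begin{equation}
R^{(12)}(\zeta | \eta) \, R^{(21)}(\eta | \zeta) = 1, \qquad
R(\zeta | \zeta) = P. \label{ui}
\end{equation}
Here $P$ is the permutation operator. For simple $V$ a rational unitary
normalization exists by \cite[Propositions 9.5.3 and 9.5.5]{EtiFreKir98}. The
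initial condition is an assumption on $V$. Put
\begin{equation*}
R_{V | V} = R, \qquad R_{V^* | V} = (R^{-1})^{t_1}, \qquad
R_{V | V^*} = (R^{t_2})^{-1}, \qquad R_{V^* | V^*} = R^t.
\end{equation*}
By (\ref{sr}), these are the operators
$(\varphi^U_\zeta \otimes \varphi^W_\eta)(\calR)$ divided by $\rho$,
$\rho^{-1}$, $\rho^{-1}$ and $\rho$ respectively. Hence they satisfy the
Yang--Baxter equation, and $R_{U | W}$ commutes with
$A_U(\nu) \otimes A_W(\nu)$, where
\begin{equation*}
A_W(\nu) = \varphi^W_1 \big( q^{\sum_{i = 1}^l \nu_i h_i} \big), \qquad
\nu \in \bbC^l.
\end{equation*}

\subsection{Unitarity and crossing relations}

Write $\check R_{U | W} = P R_{U | W}$. For both choices of $W$ we have
\begin{equation}
\check R_{V | W}(\zeta | \eta)^{-1} = \check R_{W | V}(\eta | \zeta), \qquad
R_{W | W}(\zeta | \zeta) = P. \label{uiw}
\end{equation}
For $W = V$ this is (\ref{ui}). For $W = V^*$ note that $P^t = P$, and that
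$R^{(12)}_{V | V^*}(\zeta | \eta)^{-1}$ and $R^{(21)}_{V^* | V}(\eta | \zeta)$
are both equal to $R^{(12)}(\zeta | \eta)^{t_2}$.

Equation (\ref{dual}) and the second equality in (\ref{sr}) give
\begin{equation}
R_{U | \oW}(\zeta | \sigma_W \eta) \doteq
(\id \otimes \tau_W) \big( R_{U | W}(\zeta | \eta)^{-1} \big), \qquad
A_{\oW}(\nu) = \tau_W \big( A_W(\nu)^{-1} \big). \label{cr}
\end{equation}
The sign $\doteq$ means equality up to a nonzero scalar rational function of
the spectral parameters. We will never need to know this function.

\section{Density operator} \label{s:do}

\subsection{Monodromy and transfer operators}

Fix a positive integer $N$, the Trotter number. The $2N$ horizontal lines of
the lattice carry the spaces and spectral parameters
\begin{equation*}
(U_{2i - 1}, z_{2i - 1}) = (V, \zeta_i), \qquad
(U_{2i}, z_{2i}) = (V^*, \xi_i), \qquad 1 \le i \le N.
\end{equation*}
We label the factors of $\calV = U_1 \otimes \cdots \otimes U_{2N}$ by
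underlined numbers. For an auxiliary space $W$ with label $a$, the vertical
monodromy and transfer operators are
\begin{equation}
\begin{gathered}
\calM^{\nu (a)}_W(\eta) = R^{(\underline{2N} \, a)}_{U_{2N} | W}(z_{2N} | \eta)
\cdots R^{(\underline{1} \, a)}_{U_1 | W}(z_1 | \eta) \, A^{(a)}_W(\nu), \\
\calT^\nu_W(\eta) = \tr_a \calM^{\nu (a)}_W(\eta).
\end{gathered} \label{mon}
\end{equation}
The Yang--Baxter equation, applied once for each horizontal line, and the
invariance of $R_{U | W}$ under the twists give the usual exchange relation
\begin{equation}
R^{(ab)}_{U | W}(\eta | \eta') \, \calM^{\nu (b)}_W(\eta') \, \calM^{\nu (a)}_U(\eta)
= \calM^{\nu (a)}_U(\eta) \, \calM^{\nu (b)}_W(\eta') \, R^{(ab)}_{U | W}(\eta | \eta').
\label{rmm}
\end{equation}
In particular, all transfer operators with the same twist $\nu$ commute.

Let $\tau_W$ act on the auxiliary space. Different factors in (\ref{mon}) have
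only this space in common, so $\tau_W$ reverses their order. So does inversion.
Therefore (\ref{cr}) implies
\begin{equation}
\calM^\nu_{\oW}(\sigma_W \eta) \doteq \tau_W \big( \calM^\nu_W(\eta)^{-1} \big).
\label{crm}
\end{equation}

\subsection{Finite Trotter number}

Fix a magnetic twist $\kappa \in \bbC^l$, a disorder twist $\alpha \in \bbC^l$,
an integer $n \ge 1$, and generic spectral parameters
$\eta_1, \ldots, \eta_{n - 1}$, which we mostly omit from the notation. Put
\begin{equation*}
\bfM = \calM^{\kappa (n - 1)}_V(\eta_{n - 1}) \cdots \calM^{\kappa (1)}_V(\eta_1).
\end{equation*}
The density operator with the space $W$ at the last site is obtained by
normalizing
\begin{equation*}
\tr_\calV \big( \calT^\kappa_V(1)^m \, \calM^{\kappa (n)}_W(\eta) \, \bfM \,
\calT^{\kappa + \alpha}_V(1)^m \big) \in \End(V^{\otimes (n - 1)} \otimes W)
\end{equation*}
to unit trace and letting $m \to \infty$. Following \cite{JimMiwSmi09,
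KluNirRaz20}, one assumes that each of $\calT^\kappa_V(1)$ and
$\calT^{\kappa + \alpha}_V(1)$ has a simple eigenvalue which exceeds the others
in modulus, and that the dominant left eigenvector of either operator does not
annihilate the dominant right eigenvector of the other. The two $m$-th powers,
rescaled, then tend to projectors of rank one, and the limit is
\begin{equation}
D^W_{n, N}(\eta) =
\frac{\langle \psi, \, \calM^{\kappa (n)}_W(\eta) \, \bfM \, v \rangle}{\Lambda_W(\eta) \, Z},
\qquad Z = \langle \psi, v \rangle \prod_{j = 1}^{n - 1} \Lambda_V(\eta_j).
\label{den}
\end{equation}
Here $\psi$ is the dominant left eigenvector of $\calT^\kappa_V(1)$, and $v$ is
the dominant right eigenvector of $\calT^{\kappa + \alpha}_V(1)$. By
commutativity they are eigenvectors of the whole families,
\begin{equation}
\psi \, \calT^\kappa_W(\eta) = \Lambda_W(\eta) \, \psi, \qquad
\calT^{\kappa + \alpha}_W(\eta) \, v = \Lambda'_W(\eta) \, v, \label{eig}
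\end{equation}
which defines $\Lambda_W$ and $\Lambda'_W$. We put
$\phi_{W, N}(\eta) = \Lambda_W(\eta) / \Lambda'_W(\eta)$.

The operator (\ref{den}) is a rational function of $\eta$. It does not change
when $\calM^{\kappa (n)}_W(\eta)$ is multiplied by a scalar function, because
$\Lambda_W(\eta)$ is multiplied by the same function. In \cite{KluNirRaz20} it
is denoted by $D_{n, N}(\eta_1, \ldots, \eta_{n - 1}, \eta)$ for $W = V$, and by
$D_{n, N}(\eta_1, \ldots, \eta_{n - 1}, \eta^*)$ for $W = V^*$.

\subsection{Zero temperature} \label{ss:zt}

The Trotter approximation at inverse temperature $\beta$ corresponds to
\begin{equation}
\zeta_1 = \cdots = \zeta_N = z, \qquad \xi_1 = \cdots = \xi_N = z^{-1}, \qquad
z = q^{-\beta / 2N}. \label{tro}
\end{equation}
The zero temperature quantities are defined in \cite{KluNirRaz20} by letting
$N \to \infty$ at fixed $z$:
\begin{equation}
\begin{gathered}
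D^W_n(\eta) = \lim_{N \to \infty} D^W_{n, N}(\eta), \\
\phi_V(\eta) = \lim_{N \to \infty} \phi_{V, N}(\eta) \big|_{z = \eta}, \qquad
\phi_{V^*}(\eta) = \lim_{N \to \infty} \phi_{V^*, N}(\eta) \big|_{z = \eta^{-1}}.
\end{gathered} \label{zt}
\end{equation}
This definition presupposes that the limits exist and that $D^W_n$ is the same
for the values of $z$ at which it is used. The assumption is tacit in
\cite{KluNirRaz20}. We adopt it without proof, and need it only in section
\ref{ss:full}. As in that paper, we also write
$D_n(\eta_1, \ldots, \eta_{n - 1}, \eta)$, $\phi$ and $\phi^*$ for
$D^V_n(\eta)$, $\phi_V$ and $\phi_{V^*}$.

\section{Reduced qKZ equation} \label{s:rqe}

\subsection{Operator identity}

Call a pair $(W, \eta)$ \emph{admissible} if it coincides with $(U_k, z_k)$ for
some $k$, and all the factors $R_{U_j | W}(z_j | \eta)$ in (\ref{mon}) are
regular and invertible. The last condition excludes only finitely many values
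of each ratio $z_j / z_k$. It is also implicit in \cite{KluNirRaz20}, where the
unitarity relation is applied to these factors.

Fix an admissible pair and abbreviate
$\calM^{(a)} = \calM^{\kappa (a)}_W(\eta)$ and $\calT^\nu = \calT^\nu_W(\eta)$.
By (\ref{uiw}) the $k$-th factor in (\ref{mon}) is a permutation operator, so
that
\begin{equation*}
\calM^{(a)} = H^{(a)} P^{(\uk \, a)} G^{(a)} = G^{(\uk)} P^{(\uk \, a)} H^{(\uk)}.
\end{equation*}
Here $H^{(a)}$ and $G^{(a)}$ are the products of the factors to the left and to
the right of the permutation, and $H^{(\uk)}$, $G^{(\uk)}$ are the same
products with the label $a$ replaced by $\uk$. The second equality holds
because $H^{(a)}$ and $G^{(\uk)}$ act on disjoint sets of spaces. The operators
$G = G^{(\uk)}$ and $H = H^{(\uk)}$ are invertible and act on $\calV$ alone.
Since $\tr_a P^{(\uk \, a)} = 1$, we have
\begin{equation}
\calT^\kappa = G H, \qquad
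\tr_a \big( (\calM^{(a)})^{-1} \big) = H^{-1} G^{-1} = (\calT^\kappa)^{-1}.
\label{inv}
\end{equation}
The same holds for any twist, so $\Lambda_W(\eta)$ and $\Lambda'_W(\eta)$ are
nonzero. For two copies of $W$, labelled $0$ and $n$, we get
\begin{equation}
\calM^{(0)} P^{(0 n)} = G P^{(\uk \, 0)} P^{(0 n)} H
= G P^{(\uk \, n)} P^{(\uk \, 0)} H
= \calT^\kappa (\calM^{(n)})^{-1} \calM^{(0)}. \label{mp}
\end{equation}
Further, $n - 1$ applications of (\ref{rmm}) give
\begin{equation}
\bfR \, \calM^{(0)} \bfM \, \bfR^{-1} = \bfM \, \calM^{(0)}, \qquad
\bfR = R^{(1 0)}_{V | W}(\eta_1 | \eta) \cdots
R^{(n - 1, 0)}_{V | W}(\eta_{n - 1} | \eta). \label{rmb}
\end{equation}
Substituting first (\ref{mp}) and then (\ref{rmb}), we obtain
\begin{equation}
\begin{split}
\tr_0 \big( A^{(0)}_W(\alpha) \, \bfR \, \calM^{(0)} \bfM \, P^{(0 n)} \bfR^{-1} \big)
&= \calT^\kappa (\calM^{(n)})^{-1}
\tr_0 \big( A^{(0)}_W(\alpha) \, \bfR \, \calM^{(0)} \bfM \, \bfR^{-1} \big) \\
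&= \calT^\kappa (\calM^{(n)})^{-1} \, \bfM \, \calT^{\kappa + \alpha}.
\end{split} \label{key}
\end{equation}
In the first step $P^{(0 n)}$ commutes with $\bfM$, and
$\calT^\kappa (\calM^{(n)})^{-1}$ commutes with $A^{(0)}_W(\alpha) \bfR$, since
they act on different spaces. In the second step we used
$\tr_0 (A^{(0)}_W(\alpha) \calM^{(0)}) = \calT^{\kappa + \alpha}$. It remains to
take a matrix element of (\ref{key}).

\subsection{First and second equations}

Define a linear mapping $\calA_W(\eta)$ from
$\End(V^{\otimes (n - 1)} \otimes W)$ to $\End(V^{\otimes (n - 1)} \otimes \oW)$
by
\begin{equation}
\calA_W(\eta)(Y) = \tau_W \Big( \tr_0 \big( A^{(0)}_W(\alpha) \, \bfR \,
Y^{(1, \ldots, n - 1, 0)} P^{(0 n)} \bfR^{-1} \big) \Big), \label{aw}
\end{equation}
where $\tau_W$ acts on the space $n$. Place (\ref{key}) between $\psi$ and $v$,
apply $\tau_W$, and divide by $\Lambda_W(\eta) Z$. By (\ref{den}) and
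(\ref{eig}), the result is
\begin{equation*}
\calA_W(\eta) \big( D^W_{n, N}(\eta) \big) = \Lambda'_W(\eta) \, Z^{-1}
\big\langle \psi, \, \tau_W \big( (\calM^{(n)})^{-1} \big) \bfM \, v \big\rangle.
\end{equation*}
On the other hand, scalar factors drop out of (\ref{den}). By (\ref{crm}) we
may therefore compute the rational function $D^{\oW}_{n, N}(\sigma_W \eta')$
with $\tau_W(\calM^\kappa_W(\eta')^{-1})$ as the monodromy operator at the last
site. This operator is regular at $\eta' = \eta$. By (\ref{inv}) its auxiliary
trace at that point is $(\calT^\kappa)^{-1}$, with the eigenvalue
$\Lambda_W(\eta)^{-1}$ on $\psi$. Thus $D^{\oW}_{n, N}$ is regular at
$\sigma_W \eta$, and
\begin{equation*}
D^{\oW}_{n, N}(\sigma_W \eta) = \Lambda_W(\eta) \, Z^{-1}
\big\langle \psi, \, \tau_W \big( (\calM^{(n)})^{-1} \big) \bfM \, v \big\rangle.
\end{equation*}
Comparison of the two expressions proves that \emph{for every $N$ and every
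admissible pair $(W, \eta)$}
\begin{equation}
\phi_{W, N}(\eta) \, \calA_W(\eta) \big( D^W_{n, N}(\eta) \big)
= D^{\oW}_{n, N}(\sigma_W \eta). \label{dis}
\end{equation}
The pairs $(V, \zeta_i)$ give the first equation of \cite{KluNirRaz20}, and the
pairs $(V^*, \xi_i)$ give the second.\footnote{In the second equation of
\cite{KluNirRaz20} the argument $\xi_1$ of the eigenvalues is misprinted as
$\zeta_1$.}

To see this, we only have to relabel the spaces. Let $w_i$ and $w^i$ be dual
bases of $W$ and $\oW$. The operator $\bbF_W = (\id \otimes \tau_W)(P)$ on
$W \otimes \oW$ is equal to $(F_W^{-1} \otimes 1) P^{t_2} (F^{}_W \otimes 1)$,
that is,
\begin{equation*}
\bbF_W (w \otimes \chi) = \langle \chi, F_W w \rangle \sum_i F_W^{-1} w_i \otimes w^i.
\end{equation*}
So $\bbF_V$ and $\bbF_{V^*}$ are the operators called $\mathbb X_V$ and
$\mathbbm 1_{V^*}$ in \cite{KluNirRaz20}. Conjugation by
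$\Pi = P^{(01)} \cdots P^{(n - 2, n - 1)}$ changes the labels
$(0, \ldots, n - 2, n - 1)$ to $(1, \ldots, n - 1, 0)$, and
\begin{equation*}
\bfR \, \Pi = \check R^{(01)}_{V | W}(\eta_1 | \eta) \cdots
\check R^{(n - 2, n - 1)}_{V | W}(\eta_{n - 1} | \eta).
\end{equation*}
Inverting this product by (\ref{uiw}), we rewrite (\ref{aw}) as
\begin{multline}
\calA_W(\eta)(Y) = \tr_0 \big( A^{(0)}_W(\alpha) \,
\check R^{(01)}_{V | W}(\eta_1 | \eta) \cdots
\check R^{(n - 2, n - 1)}_{V | W}(\eta_{n - 1} | \eta) \, Y^{(0, \ldots, n - 1)} \\
\times \bbF^{(n - 1, n)}_W \,
\check R^{(n - 2, n - 1)}_{W | V}(\eta | \eta_{n - 1}) \cdots
\check R^{(01)}_{W | V}(\eta | \eta_1) \big). \label{awc}
\end{multline}
For $W = V$ and $W = V^*$ these are the mappings $A_n$ and $B_n$ of
\cite{KluNirRaz20}.

\subsection{Full rqKZ equation} \label{ss:full}

Specialize the horizontal parameters as in (\ref{tro}), with $z = \eta$ if
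$W = V$, and with $z = \eta^{-1}$ if $W = V^*$. Every $R$-operator in
$\calM^\kappa_W(\eta)$ is then either $P$ or $R_{\oW | W}(\eta^{-1} | \eta)$.
Hence, apart from finitely many values of $\eta$, the pair $(W, \eta)$ is
admissible for all $N$. The mapping $\calA_W(\eta)$ acts between finite
dimensional spaces and does not depend on $N$. So we may pass to the limit
(\ref{zt}) in (\ref{dis}), which gives
\begin{equation}
\phi_W(\eta) \, \calA_W(\eta) \big( D^W_n(\eta) \big) = D^{\oW}_n(\sigma_W \eta).
\label{half}
\end{equation}
Use this for $(V, \eta_n)$ and then for $(V^*, q^\lambda \eta_n)$. We arrive at
the main result of \cite{KluNirRaz20}.

\smallskip
\emph{Let $\gothg$ be any complex simple Lie algebra and $V$ a $\uqlg$-module
as in section \ref{ss:ro}. For all $n$, $\kappa$ and $\alpha$, and for generic
spectral parameters, the zero temperature density operator, whenever it is
defined in the sense of section \ref{s:do}, satisfies the reduced qKZ equation}
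\begin{multline}
\phi^*(q^\lambda \eta_n) \, \phi(\eta_n) \, \calA_{V^*}(q^\lambda \eta_n)
\Big( \calA_V(\eta_n) \big( D_n(\eta_1, \ldots, \eta_{n - 1}, \eta_n) \big) \Big) \\
= D_n(\eta_1, \ldots, \eta_{n - 1}, q^\lambda \eta_n). \label{full}
\end{multline}

Inserting (\ref{awc}) twice, with the spaces labelled $0', 0, 1, \ldots, n$, we
get its explicit form
\begin{align*}
& \phi^*(q^\lambda \eta_n) \, \phi(\eta_n) \tr_{0'} \tr_0 \Big(
A^{(0)}_{V^*}(\alpha) \, \check R^{(01)}_{V | V^*}(\eta_1 | q^\lambda \eta_n) \cdots
\check R^{(n - 2, n - 1)}_{V | V^*}(\eta_{n - 1} | q^\lambda \eta_n) \\*
& \qquad \times A^{(0')}_V(\alpha) \, \check R^{(0' 0)}_{V | V}(\eta_1 | \eta_n) \cdots
\check R^{(n - 3, n - 2)}_{V | V}(\eta_{n - 1} | \eta_n) \,
D_n^{(0', 0, \ldots, n - 2)}(\eta_1, \ldots, \eta_n) \\*
& \qquad \times \mathbb X^{(n - 2, n - 1)}_V \,
\check R^{(n - 3, n - 2)}_{V | V}(\eta_n | \eta_{n - 1}) \cdots
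\check R^{(0' 0)}_{V | V}(\eta_n | \eta_1) \\*
& \qquad \times \mathbbm 1^{(n - 1, n)}_{V^*} \,
\check R^{(n - 2, n - 1)}_{V^* | V}(q^\lambda \eta_n | \eta_{n - 1}) \cdots
\check R^{(01)}_{V^* | V}(q^\lambda \eta_n | \eta_1) \Big)
= D_n(\eta_1, \ldots, \eta_{n - 1}, q^\lambda \eta_n).
\end{align*}

The assumption of section \ref{ss:zt} can be relaxed when the zero temperature
quantities are defined by analytic continuation. Suppose that $D^W_n$ and
$\phi_W$ are meromorphic functions of
$(\log \eta_1, \ldots, \log \eta_n) \in \bbC^n$. Then it suffices that, for
each $W$, the three limits leading to (\ref{half}) agree with these functions
on some nonempty open set, which may depend on $W$. The identity theorem
extends (\ref{half}) to all values of the parameters, and (\ref{full}) follows
as before.

\section{Conclusions}

Both halves of the reduced qKZ equation are matrix elements of the identity
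(\ref{key}). That identity uses only the exchange relation, the initial
condition and the invertibility of the $R$-operators. The quantum loop algebra
is needed to interpret an inverse monodromy operator as the monodromy operator
of the dual module, and the shift $q^\lambda$ comes from the square of the
antipode.

The proof of (\ref{dis}) uses neither the diagonalizability of the transfer
operators nor the dominance of $\psi$ and $v$. It applies to any eigenvectors
(\ref{eig}) for which (\ref{den}) is defined. For $\mathfrak{sl}_2$ such an
extension was pointed out in \cite{AufKlu12} and developed in
\cite{GoeKozMin23}. The convergence of the limits (\ref{zt}) in a given model
is a separate analytic question, which we have not addressed.

\end{document}
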